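# Real classes of finite special unitary groups from one determinant identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the classification, due to Schaeffer Fry and Vinroot, of the real classes of $SU_n(q)$. Let $g\in SU_n(q)$ be real in $GU_n(q)$, and let $e$ be the greatest common divisor of $q+1$ and the Jordan block sizes of $g$. Then $g$ fails to be real in $SU_n(q)$ exactly when $q\equiv3\pmod 4$, $e$ is even and $n/e$ is odd. The proof rests on an identity satisfied by the determinant of every unitary element that inverts $g$. It uses only linear algebra and elementary facts about finite fields. We also give a direct proof of the companion theorem on strongly real classes.

## 1. Introduction

Let $q$ be a power of a prime $p$, and let $K=\mathbb F_{q^2}$. Let $V$ be an $n$-dimensional $K$-space with a nondegenerate Hermitian form $(\ ,\ )$, linear in the first variable. Its isometry group is $GU_n(q)$, and $SU_n(q)$ is the subgroup of elements of determinant $1$.

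An element $g$ of a group $G$ is *real* in $G$ if $hgh^{-1}=g^{-1}$ for some $h\in G$. It is *strongly real* if $h$ can be chosen with $h^2=1$. By a *reverser* of $g\in GU_n(q)$ we always mean an $h\in GU_n(q)$ with $hgh^{-1}=g^{-1}$.

Let $k_1,\dots,k_s$ be the sizes of all the Jordan blocks of $g$ over $\overline K$, so that $\sum_j k_j=n$. We call them the *block sizes* of $g$, and put
$$e=\gcd(q+1,k_1,\dots,k_s).$$

**Theorem 1.** *Let $g\in SU_n(q)$ be real in $GU_n(q)$. Then $g$ is not real in $SU_n(q)$ if and only if*
$$q\equiv3\pmod 4,\qquad e\text{ is even},\qquad n/e\text{ is odd}.$$

This is a uniform version of the main theorem of Schaeffer Fry and Vinroot. To state their version, write $(k)_2$ for the largest power of $2$ dividing $k$. The exponents $k$ occurring in the elementary divisors $f(t)^k$ of $g$ are exactly its block sizes.

**Theorem 2** ([SV16, Theorem 6.2]). *Let $g\in SU_n(q)$ be real in $GU_n(q)$.*

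1. *If $q\not\equiv3\pmod4$ or $n$ is odd, then $g$ is real in $SU_n(q)$.*
2. *If $q\equiv3\pmod4$ and $n\equiv2\pmod4$, then $g$ is real in $SU_n(q)$ if and only if it has an elementary divisor $f(t)^k$ with $k$ odd.*
3. *Suppose $q\equiv3\pmod4$ and $4\mid n$. Let $m$ be the least value of $(k)_2$ over all elementary divisors $f(t)^k$ of $g$. Then $g$ is real in $SU_n(q)$ if and only if $m=1$, or $m\ge(q^2-1)_2$, or $g$ has an even number of elementary divisors $(t\pm1)^k$ with $(k)_2=m$.*

In [SV16], the first two alternatives in (3) are expressed by the convention that the count is zero in those cases.

### Previous work

Gill and Singh [GS11] solved the corresponding problem for $SL_n(q)$. For $SU_n(q)$, the only earlier proof of the full classification that I know is that of [SV16]. It passes through sixteen preparatory statements and relies on:

- Wall's classification of conjugacy classes in unitary and orthogonal groups [Wa63];
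- Macdonald's theorem on the splitting of classes [Ma81];
- the structure of unipotent centralizers [LS12] and of semisimple centralizers;
- a refinement of Wonenburger's theorem on products of involutions in orthogonal groups [Wo66].

That proof treats separately the elements without eigenvalues $\pm1$, the regular unipotent elements, and the elements with only the eigenvalues $\pm1$. It then combines these cases by calculations with the $2$-parts of determinants.

The sequel [SV19, §4] uses the same block-by-block method to compute determinants of elements conjugating a unipotent element to one of its powers. Numerical conditions related to that of Theorem 1, such as the parity of $n/\gcd(n,q+1)$, occur in work on rationality and character fields; see [TZ04] and [SV19, §§2–3].

### What is new

The classification is due to [SV16]. The contribution here is the proof, and in particular the identity
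$$(\det h)^{(q+1)/e}=(-1)^{\frac{q-1}{2}\cdot\frac ne},$$
valid for every reverser $h$ whenever $e$ is even (Lemma 3). We obtain it by computing the determinant of $h$ on one subspace in two ways.

The identity treats all eigenvalues and all odd $q$ at once, and it serves for both directions of Theorem 1. We therefore need no class representatives, explicit reversers, orthogonal subgroups or structure theorems for centralizers.

The only other ingredient is a known fact about determinants of elements commuting with $g$ (Lemma 4), which we prove in full. None of the cited results is used in any proof below.

### Conventions

Write $a^*$ for the adjoint of $a\in\operatorname{End}_K(V)$. Then $\det a^*=(\det a)^q$ and $(\ker a)^\perp=\operatorname{im}a^*$. Determinants of unitary maps lie in
$$Z=\{z\in K^\times:z^{q+1}=1\}=\{y^{q-1}:y\in K^\times\},$$
a cyclic group of order $q+1$. A determinant on the zero space is $1$.

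We use *polarization*: a sesquilinear form $B$ over $K$ with $B(v,v)=0$ for all $v$ is zero. Indeed, expanding $B(\lambda v+w,\lambda v+w)$ gives $\lambda B(v,w)+\lambda^qB(w,v)=0$, and we can take first $\lambda=1$ and then $\lambda\notin\mathbb F_q$.

## 2. The determinant of a reverser

**Lemma 3.** *Let $g\in GU_n(q)$, and suppose that $e$ is even. Then every reverser $h$ of $g$ satisfies*
$$(\det h)^{(q+1)/e}=(-1)^{\frac{q-1}{2}\cdot\frac ne}.\tag{1}$$

*Proof.* Note that $q$ is odd, since $e\mid q+1$. Let $M$ be the part of the order of $g$ prime to $p$, and put $N=g^M-g^{-M}$. Then
$$N^*=-N,\qquad hN=-Nh.$$
On a Jordan block over $\overline K$ we have $g=\lambda(1+J)$, with $\lambda^M=1$ and $J$ nilpotent. There $N=2MJ+(\text{higher powers of }J)$, and $2M\ne0$ in $K$. So $N$ is nilpotent with the same block sizes as $g$.

Put $d_i=\det(h\mid\ker N^i)$ and $\rho_i=\operatorname{rank}N^i$. We compute $\det(h\mid\operatorname{im}N^i)$ in two ways. First, $N^i$ induces an isomorphism $V/\ker N^i\to\operatorname{im}N^i$, and $hN^i=(-1)^iN^ih$. Hence
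$$\det(h\mid\operatorname{im}N^i)=(-1)^{i\rho_i}\,d_i^{-1}\det h.$$
Second, $\operatorname{im}N^i=(\ker N^i)^\perp$, so the form gives a perfect $h$-invariant pairing of $V/\operatorname{im}N^i$ with $\ker N^i$. Thus $h$ has determinant $d_i^{-q}$ on $V/\operatorname{im}N^i$, and
$$\det(h\mid\operatorname{im}N^i)=d_i^{\,q}\det h.$$
Comparing the two expressions gives
$$d_i^{\,q+1}=(-1)^{i\rho_i}.\tag{2}$$

Now consider the *layers* $L_i=\ker N^{i+1}/\ker N^i$ for $i\ge0$. The determinant of $h$ on $L_i$ is $a_i=d_{i+1}/d_i$. The dimension of $L_i$ is $r_i=\rho_i-\rho_{i+1}$, the number of blocks of size greater than $i$.

Fix a multiple $i$ of $e$. Then $i$ and $\rho_i=\sum_j\max(k_j-i,0)$ are both even, so (2) gives
$$a_i^{\,q+1}=(-1)^{\rho_{i+1}}=(-1)^{r_i}.$$
Since $e$ divides every block size, the layers $L_i,\dots,L_{i+e-1}$ all have dimension $r_i$. The injections
$$L_{i+e-1}\to\dots\to L_{i+1}\to L_i$$
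induced by $N$ are therefore isomorphisms. They anticommute with $h$, so the determinants of $h$ on these $e$ layers alternate between $a_i$ and $(-1)^{r_i}a_i$. Consequently
$$(a_ia_{i+1}\cdots a_{i+e-1})^{(q+1)/e}
=\bigl((-1)^{r_i}a_i^2\bigr)^{(q+1)/2}
=(-1)^{r_i(q-1)/2}.$$
Multiply these equations over $i=0,e,2e,\dots$. The product of all the $a_j$ is $\det h$, and $r_0+r_e+r_{2e}+\dots=n/e$. This gives (1). ∎

For a single unipotent block, the alternating signs appear as the diagonal entries of a triangular reverser in [SV16, Lemma 5.1].

## 3. Determinants of commuting elements

The next lemma is one half of Macdonald's splitting theorem [Ma81]. Its proof includes a short argument for the classical fact (compare [Wa63]) that an orthogonally indecomposable unitary map has a cyclic vector.

**Lemma 4.** *Let $k$ be a block size of $g\in GU_n(q)$, and let $z\in Z$. Then some $c\in GU_n(q)$ commuting with $g$ has $\det c=z^k$.*

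*Proof.* Suppose that $V$ is an orthogonal direct sum of two nonzero $g$-invariant subspaces. By induction on dimension, we find $c$ on a summand having a block of size $k$, and extend it by the identity. So assume that $V$ has no such splitting.

The algebra $A=K[g]$ is commutative, and it is closed under $*$ because $g^*=g^{-1}$. Choose an irreducible $f\in K[t]$ such that $f^k$ is an elementary divisor of $g$ over $K$. We first show that $V\cong A$ as an $A$-module.

The map $b=f(g)f(g)^*$ is self-adjoint and singular. Its Fitting decomposition $V=\ker b^n\oplus\operatorname{im}b^n$ is orthogonal and $g$-invariant, so $b^n=0$. Hence the only maximal ideals of $A$ are $P=f(g)A$ and $P^*$. By factorization in $K[t]$, every ideal has the form $I=P^i(P^*)^j$. If $P=P^*$, this is a power of $P$. If $P\ne P^*$ and $I=I^*$, then $I=I+I^*=(PP^*)^{\min(i,j)}$. In either case, the $*$-stable ideals form a finite chain.

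For $v\in V$, consider the ideal
$$I_v=\{a\in A:(av,xv)=0\text{ for all }x\in A\}.$$
It is $*$-stable, since $(a^*v,xv)=(av,x^*v)^q$. By polarization, $\bigcap_v I_v=0$. As these ideals form a finite chain, $I_v=0$ for some $v$. This says that $a\mapsto av$ is injective and that $Av$ is nondegenerate. Since $V$ does not split, $V=Av\cong A$.

We can therefore write
$$V\cong K[t]/(f^k)\oplus K[t]/(u),\qquad \gcd(f,u)=1.$$
Write $z=y^{q-1}$ with $y\in K^\times$. Norms of finite fields are surjective, so the Chinese remainder theorem gives an $a\in A$ that acts as $1$ on the second summand and whose image in the field $K[t]/(f)$ has norm $y$ over $K$. The first summand has $k$ composition factors, each isomorphic to $K[t]/(f)$, so $\det a=y^k$.

Since $A$ is commutative, $c=a^*a^{-1}$ is unitary and commutes with $g$. Its determinant is $y^{k(q-1)}=z^k$. ∎

## 4. Proof of the classification

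*Proof of Theorem 1.* Fix a reverser $h$. Let $C$ be the centralizer of $g$ in $GU_n(q)$, and let $D=\det C\le Z$. The reversers form the coset $hC$, so $g$ is real in $SU_n(q)$ if and only if $\det h\in D$. By Lemma 4 and the definition of $e$,
$$D\supseteq\{z^e:z\in Z\}=\{z\in Z:z^{(q+1)/e}=1\}.\tag{3}$$

Suppose that $e$ is odd, as it always is when $q$ is even. Then $D$ contains $(\det h)^e$ by (3), and it contains $(\det h)^2$ because $h^2\in C$. So $\det h\in D$. (This odd-index argument is also used in [GS11] and [SV16].)

Suppose that $e$ is even. If the sign in (1) is $+1$, then $\det h\in D$ by (3). If the sign is $-1$, then Lemma 3 shows that no reverser has determinant $1$. The sign is $-1$ exactly when $q\equiv3\pmod4$ and $n/e$ is odd. ∎

For even $e$ the proof gives more: the determinants of the reversers are *exactly* the roots of equation (1). Indeed, by (3) there are at least $(q+1)/e$ such determinants.

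*Proof of Theorem 2.* Part (1) is immediate from Theorem 1, since $e\mid n$.

Let $q\equiv3\pmod4$, and put $m=\min_j(k_j)_2$. Then $m\mid n$ and $(e)_2=\min\{m,(q+1)_2\}$. Also $(q^2-1)_2=2(q+1)_2$. So Theorem 1 says that $g$ is not real in $SU_n(q)$ exactly when
$$2\le m<(q^2-1)_2\quad\text{and}\quad n/m\text{ is odd}.\tag{4}$$

If $n\equiv2\pmod4$, then (4) says that $m=2$, that is, no block size is odd. This proves (2).

In general, $n/m=\sum_jk_j/m$ has the same parity as the number of Jordan blocks with $(k_j)_2=m$. Since $g$ is similar to $g^{-1}$, the blocks with eigenvalue $\lambda\ne\pm1$ pair off with blocks of the same size and eigenvalue $\lambda^{-1}$. So $n/m$ has the same parity as the number of elementary divisors $(t\pm1)^k$ with $(k)_2=m$. This proves (3). ∎

## 5. Strongly real classes

This section is not needed for Theorems 1 and 2. It shows that the same method proves the companion theorem of [SV16]. The original proof uses the classifications of strongly real elements in $GU_n(q)$ [GSV14] and in $SL_n(q^2)$ [GS11]. We use neither, but we keep the idea of changing a sign on an odd block from [SV16, Lemma 4.5].

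**Theorem 5** ([SV16, Theorem 7.1]). *Let $g\in SU_n(q)$ be strongly real in $GU_n(q)$. Then $g$ is not strongly real in $SU_n(q)$ if and only if $q$ is odd, $n\equiv2\pmod4$, and $g$ has no elementary divisor $(t\pm1)^k$ with $k$ odd.*

*Proof.* Let $h$ be any reverser with $h^2=1$, so that $\det h=\pm1$. If $q$ is even we are done, so let $q$ be odd. Put $X=g-g^{-1}$. Then $X^*=-X$ and $hX=-Xh$. The nilpotent Jordan blocks of $X$ have the same sizes as the blocks of $g$ with eigenvalue $\pm1$.

**Case 1: all these sizes are even.** On $\operatorname{im}X^n$, the map $X$ is invertible and interchanges the two eigenspaces of $h$. The complement $\ker X^n$ is filtered by the layers $L_i=\ker X^{i+1}/\ker X^i$. For each $j$, the map $X$ induces an isomorphism $L_{2j+1}\to L_{2j}$ that anticommutes with $h$.

Thus $1$ and $-1$ occur equally often as eigenvalues of $h$. So $n$ is even and $\det h=(-1)^{n/2}$. As $h$ was arbitrary, $g$ is strongly real in $SU_n(q)$ exactly when $4\mid n$.

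**Case 2: $g$ has a block of odd size $k$ with eigenvalue $\varepsilon=\pm1$.** The subspace $W=\ker(g-\varepsilon)^k$ is $h$-invariant. We have $X^kW=0$ and $W^\perp=\operatorname{im}(g-\varepsilon)^k$. If $w$ generates the given block in a Jordan decomposition of the generalized $\varepsilon$-eigenspace, then
$$X^{k-1}w=2^{k-1}(g-\varepsilon)^{k-1}w\notin W^\perp.$$
So the form $B(x,y)=(X^{k-1}x,y)$ is nonzero on $W$. It is $h$-invariant because $k-1$ is even, so the two eigenspaces of $h$ on $W$ are $B$-orthogonal. By polarization, some eigenvector $v\in W$ of $h$ has $B(v,v)\ne0$.

Let $U=\langle v,Xv,\dots,X^{k-1}v\rangle$, an $h$-invariant subspace. The products $(X^iv,X^jv)$ vanish for $i+j\ge k$ and are nonzero for $i+j=k-1$. Hence $U$ is nondegenerate of dimension $k$. It lies in $K[g]v$, which has dimension at most $k$, so $U=K[g]v$ is also $g$-invariant.

Let $c$ act as $-1$ on $U$ and as $1$ on $U^\perp$. Then $c$ is a unitary involution of determinant $-1$ that commutes with $g$ and $h$. So $h$ and $hc$ are both reversers with square $1$, and one of them lies in $SU_n(q)$. ∎

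## References

Numbering in [SV16] and [SV19] refers to the arXiv versions.

[GS11] N. Gill and A. Singh, *Real and strongly real classes in $SL_n(q)$*, J. Group Theory **14** (2011), 437–459.

[GSV14] Z. Gates, A. Singh and C. R. Vinroot, *Strongly real classes in finite unitary groups of odd characteristic*, J. Group Theory **17** (2014); arXiv:1303.6085.

[LS12] M. W. Liebeck and G. M. Seitz, *Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras*, Math. Surveys Monogr. **180**, Amer. Math. Soc., 2012.

[Ma81] I. G. Macdonald, *Numbers of conjugacy classes in some finite classical groups*, Bull. Austral. Math. Soc. **23** (1981), 23–48.

[SV16] A. A. Schaeffer Fry and C. R. Vinroot, *Real classes of finite special unitary groups*, J. Group Theory **19** (2016), doi:10.1515/jgth-2016-0009; arXiv:1512.04978.

[SV19] A. A. Schaeffer Fry and C. R. Vinroot, *Fields of character values for finite special unitary groups*, Pacific J. Math. **300** (2019), no. 2; arXiv:1803.03309.

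[TZ04] P. H. Tiep and A. E. Zalesskiĭ, *Unipotent elements of finite groups of Lie type and realization fields of their complex representations*, J. Algebra **271** (2004), 327–390.

[Wa63] G. E. Wall, *On the conjugacy classes in the unitary, symplectic and orthogonal groups*, J. Austral. Math. Soc. **3** (1963), 1–62.

[Wo66] M. J. Wonenburger, *Transformations which are products of two involutions*, J. Math. Mech. **16** (1966), 327–338.
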